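\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ta}{\operatorname{tree}\text{-}\alpha}
\newcommand{\tm}{\operatorname{tree}\text{-}\mu}
\DeclareMathOperator{\simw}{simw}
\DeclareMathOperator{\simv}{sim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\br}{br}
\newcommand{\Ex}{\mathbb{E}}

\title{Ramsey-Type Bounds for the Tree-Independence Number\\ of Induced Biclique-Free Graphs of Bounded Sim-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
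We study how large the tree-independence number $\ta(G)$ can be when $G$ has sim-width at most $s$ and excludes an induced biclique.

Niu and Wang (arXiv, 2026) proved that $\ta(G)=O_t(s^{2t^2-2t})$ if $G$ is induced $K_{t,t}$-free. We improve this to $O_t((s/\log s)^t)$. More generally, excluding an induced $K_{a,b}$ with $2\le a\le b$ gives $\ta(G)\le b\,(cs/\log(s+1))^a$ for an absolute constant $c$. For fixed $a$ and $\log s\le b\le s$, this is tight up to a constant factor. For fixed $a=b=t$, any asymptotic improvement would also improve the upper bound of Caro and Rousseau (2001) on off-diagonal bipartite Ramsey numbers.

Niu and Wang also obtained a bound polynomial in $t$ when the induced matching treewidth is fixed. We show that it is enough to fix the sim-width, and that the exponent can be taken to be $s$: for all $s$ and $t$ we have $\ta(G)=O\bigl(s^3\binom{s+t}{s}\bigr)$. This is optimal up to a constant power, uniformly in both parameters.
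\end{abstract}

\section{Introduction}\label{s1}

Definitions are collected in Section~\ref{s2}, and all logarithms are natural.
Treewidth measures a tree decomposition by the sizes of its bags, so it is large on every graph with a large clique. The tree-independence number $\ta(G)$, due to Yolov \cite{Yolov} and to Dallard et al.\ \cite{DMS}, avoids this by measuring the independent sets inside the bags. Two further relaxations count induced matchings instead. The induced matching treewidth $\tm(G)$ \cite{Yolov} considers the induced matchings that meet a bag. The sim-width $\simw(G)$ of Kang et al.\ \cite{KKST} considers those that cross a cut of a branch decomposition.

By the definitions and a result of Bergougnoux et al.\ \cite{BKR},
\begin{equation}\label{eq:chain}
\simw(G)\le\tm(G)\le\ta(G).
\end{equation}
Bicliques show that the last parameter is not bounded by a function of the first two. Abrishami et al.\ \cite{ABC} proved that $\ta(G)$ is bounded in terms of $\mu=\tm(G)$ and $t$ when $G$ is induced $K_{t,t}$-free, and Alon et al.\ \cite{AMR} gave the estimate $O_t(\mu^{3t^2+1})$. The corresponding question for sim-width, raised in \cite{ABC,BMPY}, was settled by Niu and Wang \cite[Theorem~1.2]{NW}. They showed that every induced $K_{t,t}$-free graph $G$ with $\simw(G)\le s$ satisfies
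\begin{equation}\label{eq:NW}
\ta(G)=O_t\bigl((s+1)^{2t^2-2t}\bigr).
\end{equation}
Nikabadi and Rz\k{a}\.zewski \cite{NR} independently proved boundedness, as a case of a more general qualitative theorem. To our knowledge, \eqref{eq:NW} is the best bound known for fixed $t$, even under the stronger hypothesis $\tm(G)\le s$. This leaves a quantitative problem.

\begin{problem}\label{prob:t}
When a given induced biclique is excluded, how fast can the tree-independence number grow with the sim-width?
\end{problem}

Our main theorem lowers the exponent in \eqref{eq:NW} from $2t^2-2t$ to $t$ and saves a further logarithmic factor.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for all integers $s\ge1$ and $2\le a\le b$, every induced $K_{a,b}$-free graph $G$ with $\simw(G)\le s$ satisfies
\[
\ta(G)\le b\left(\frac{cs}{\log(s+1)}\right)^{a}.
\]
In particular, $\ta(G)=O_t\bigl((s/\log(s+1))^t\bigr)$ if $G$ is induced $K_{t,t}$-free and $t\ge2$.
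\end{theorem}

By \eqref{eq:chain}, the same bound holds for induced matching treewidth. For an unbalanced biclique the previous exponent was $2b^2-2b$ \cite[Corollary~5.1]{NW}. In Theorem~\ref{thm:main}, the larger side contributes only a linear factor.

The second problem concerns the dependence on $t$. Answering a question of Alon et al.\ \cite{AMR}, Niu and Wang \cite[Theorem~1.4]{NW} proved that $\ta(G)=t^{O_\mu(1)}$ for induced $K_{t,t}$-free graphs with $\tm(G)\le\mu$. Their bound is $\mu t^\mu$ plus a polynomial term of unspecified degree. Its proof modifies a tree decomposition that witnesses $\tm(G)\le\mu$, and so does not cover sim-width.

\begin{problem}\label{prob:s}
For fixed sim-width, is the tree-independence number of induced $K_{t,t}$-free graphs bounded by a polynomial in $t$?
\end{problem}

We give a positive answer with an explicit exponent.

\begin{theorem}\label{thm:fixed-s}
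For all integers $s\ge1$ and $t\ge2$, every induced $K_{t,t}$-free graph $G$ with $\simw(G)\le s$ satisfies
\[
\ta(G)\le 1760\,s^3\binom{s+t}{s}
\qquad\text{and}\qquad
\ta(G)=O_s\left(\frac{t^s}{(\log t)^{s-1}}\right).
\]
\end{theorem}

Theorem~\ref{thm:fixed-s} is deduced from the following inequality, which is tight up to the value of the constant (see Section~\ref{s6}).

\begin{theorem}\label{thm:product}
Let $s,d\ge1$. If $\simw(G)\le s$ and every induced bipartite subgraph of $G$ is $d$-degenerate, then $\ta(G)\le80sd$.
\end{theorem}

We complement these results with lower bounds. Let $g(s,a,b)$ be the largest tree-independence number of an induced $K_{a,b}$-free graph $G$ with $\tm(G)\le s$. By \eqref{eq:chain}, all these graphs have sim-width at most $s$. Let $\br(t,k)$ be the bipartite Ramsey number: the least $n$ such that every red--blue coloring of the edges of $K_{n,n}$ has a red $K_{t,t}$ or a blue $K_{k,k}$.

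\begin{theorem}\label{thm:lower}
Let $s\ge1$ and $a,t\ge2$ be integers.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $s$ is sufficiently large in terms of $a$, and $b$ is an integer with $\log s\le b\le s$, then $g(s,a,b)=\Omega_a\bigl(b\,(s/\log s)^a\bigr)$.
\item $g(s,t,t)\ge\frac1{12}\bigl(\br(t,\lceil s/2\rceil)-1\bigr)$.
\item $g(s,t,t)\ge\frac1{24}\binom{s+t}{s}^{1/4}$ and $g(s,t,t)=\Omega_s\bigl((t/\log t)^{s/2}\bigr)$.
\end{enumerate}
\end{theorem}

In the range covered by (i), Theorem~\ref{thm:main} is therefore sharp up to a factor depending only on $a$. For fixed $t\ge2$, Caro and Rousseau \cite{CR} proved that
\[
\Omega_t\bigl((k/\log k)^{(t+1)/2}\bigr)\le\br(t,k)\le O_t\bigl((k/\log k)^{t}\bigr).
\]
By (ii), the exponent sought in Problem~\ref{prob:t} for $K_{t,t}$ lies between $(t+1)/2$ and $t$. We do not determine it exactly, but (ii) also shows that a bound $o((s/\log s)^t)$ would improve their upper bound. By (iii), the degree of the polynomial in Theorem~\ref{thm:fixed-s} is within a factor of two of the optimum.

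As in \cite{NW}, we cover the edges crossing each cut of a branch decomposition by a set of small independence number. In \cite{NW,NR}, such covers come from Ramsey-type lemmas of Hajebi and Spirkl. We obtain them by rounding a linear program. The dual solution is a fractional matching whose load on each vertex is at most the probability that a random independent set contains that vertex. The key observation is that the conflicts within this fractional matching are controlled by two independent samples of the random set. Two independent sets induce a bipartite graph, so extremal results for bipartite graphs apply directly. Linear programming duality and sampling from the dual were used earlier by Chudnovsky et al.\ \cite{CEL} to find separators of small independence number.

Section~\ref{s2} fixes the notation and lists the known results that we use. Section~\ref{s3} constructs the covers and proves Theorems~\ref{thm:main} and~\ref{thm:product}. Section~\ref{s4} bounds the degeneracy of induced bipartite subgraphs and proves Theorem~\ref{thm:fixed-s}. The lower bounds are proved in Section~\ref{s5}, and Section~\ref{s6} treats excluded stars and states what remains open.

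\section{Preliminaries}\label{s2}

Graphs are finite and simple. A graph is \emph{induced $H$-free} if none of its induced subgraphs is isomorphic to $H$. We write $\alpha(G)$ for the independence number, $N_G(v)$ and $N_G[v]$ for the open and closed neighborhoods of $v$, and $[n]$ for $\{1,\dots,n\}$. For disjoint $A,B\subseteq V(G)$, the set of edges between $A$ and $B$ is $E_G(A,B)$. A matching is \emph{induced} if no edge of $G$ joins two of its edges, and $\im(G)$ is the largest size of an induced matching. A graph is \emph{$d$-degenerate} if each of its nonempty induced subgraphs has a vertex of degree at most $d$; such a graph on $n$ vertices has at most $dn$ edges. For a real function $y$ and a subset $S$ of its domain, put $y(S)=\sum_{x\in S}y(x)$.

A \emph{tree decomposition} of $G$ consists of a tree and a \emph{bag} $\beta(x)\subseteq V(G)$ for each node $x$. Every edge of $G$ must lie in a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The \emph{tree-independence number} $\ta(G)$ is the least $k$ such that some tree decomposition has $\alpha(G[\beta(x)])\le k$ for all $x$. The \emph{induced matching treewidth} $\tm(G)$ is the least $k$ such that, in some tree decomposition, no bag meets every edge of an induced matching of $G$ of size $k+1$.

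A \emph{cut} of $G$ is a partition $(A,B)$ of $V(G)$. We write $\simv_G(A,B)$ for the largest size of an induced matching of $G$ contained in $E_G(A,B)$. A \emph{branch decomposition} $(T,\varphi)$ consists of a tree $T$ whose non-leaf nodes have degree three and a bijection $\varphi$ from $V(G)$ to the leaves of $T$. For $e\in E(T)$, the two components of $T-e$ determine a cut $(A_e,B_e)$. We call $A_e$ and $B_e$ \emph{sides} of the decomposition. The \emph{sim-width} $\simw(G)$ is the minimum of $\max_e\simv_G(A_e,B_e)$ over all branch decompositions. It is $0$ if $|V(G)|\le1$; our upper bounds are trivial in that case, and we ignore it. A \emph{crossing-edge cover} of $(A,B)$ is a vertex set that contains an end of every edge of $E_G(A,B)$.

We use three classical results.

\begin{lemma}[K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}]\label{lem:KST}
Let $H$ be a bipartite graph with bipartition $(X,Y)$ in which no $a$ vertices of $X$ have $b$ common neighbors. Then
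$|E(H)|\le(b-1)^{1/a}|X||Y|^{1-1/a}+(a-1)|Y|$.
\end{lemma}

\begin{lemma}[Motzkin and Straus \cite{MS}]\label{lem:MS}
Let $\Gamma$ be a graph with $\alpha(\Gamma)\le s$, and let $y\colon V(\Gamma)\to\mathbb R_{\ge0}$. Then
$\sum_{v}y(v)\,y(N_\Gamma[v])\ge y(V(\Gamma))^2/s$.
\end{lemma}

\begin{lemma}[Ajtai, Koml\'os and Szemer\'edi \cite{AKS}]\label{lem:AKS}
There is an absolute constant $c_0>0$ such that, for every $\Delta\ge2$, every triangle-free graph with $n$ vertices and average degree at most $\Delta$ has an independent set of size at least $c_0n(\log\Delta)/\Delta$.
\end{lemma}

Given $w\colon V(G)\to\mathbb R_{\ge0}$, a set $S\subseteq V(G)$ is a \emph{$w$-balanced separator} if every component of $G-S$ has weight at most $w(V(G))/2$. It is standard that every tree decomposition has a bag with this property (see the proof of \cite[Lemma~7.19]{Cygan}). We also need a converse.

\begin{lemma}[Chudnovsky et al.\ {\cite[Lemma~7.1]{CHLS}}]\label{lem:sep}
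Let $k$ be a positive integer. If, for every $w\colon V(G)\to\mathbb R_{\ge0}$, the graph $G$ has a $w$-balanced separator $S$ with $\alpha(G[S])\le k$, then $\ta(G)\le5k$.
\end{lemma}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:product}}\label{s3}

Both theorems rest on the following statement about a single cut.

\begin{proposition}\label{prop:cover}
Let $s\ge1$, and let $(A,B)$ be a cut of a graph $G$ with $\simv_G(A,B)\le s$. Then $(A,B)$ has a crossing-edge cover $C$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d\ge1$ and every induced bipartite subgraph of $G$ is $d$-degenerate, then $\alpha(G[C])\le8sd$.
\item If $2\le a\le b$ and $G$ is induced $K_{a,b}$-free, then $\alpha(G[C])\le2b\,(c_1s/\log(s+1))^a$, where $c_1\ge1$ is an absolute constant.
\end{enumerate}
\end{proposition}

We prepare the proof with two lemmas. Put $F=E_G(A,B)$. Call a function $y\colon F\to\mathbb R_{\ge0}$ \emph{admissible} if there is a random independent set $I$ of $G$ such that
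\[
\sum_{e\in F:\,v\in e}y(e)\le\Pr(v\in I)\qquad\text{for every }v\in V(G).
\]
The first lemma applies the usual threshold rounding for vertex cover.

\begin{lemma}\label{lem:LP}
There are an admissible function $y$ and a crossing-edge cover $C$ of $(A,B)$ such that $\alpha(G[C])\le2y(F)$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the family of all independent sets of $G$, including the empty set. Consider the linear program that minimizes $\lambda$ over $\lambda\in\mathbb R$ and $x\colon V(G)\to\mathbb R_{\ge0}$, subject to
\[
x(u)+x(v)\ge1\quad(uv\in F),\qquad\quad \lambda-x(I)\ge0\quad(I\in\mathcal I).
\]
It is feasible and bounded below by $0$. Its dual maximizes $y(F)$ over $y\colon F\to\mathbb R_{\ge0}$ and $\pi\colon\mathcal I\to\mathbb R_{\ge0}$, subject to
\[
\sum_{I\in\mathcal I}\pi(I)=1,\qquad\quad
\sum_{e\in F:\,v\in e}y(e)\le\sum_{I\in\mathcal I:\,v\in I}\pi(I)\quad(v\in V(G)).
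\]
Take optimal solutions of both programs. Then $y$ is admissible, and $\lambda=y(F)$ by strong duality. The set $C=\{v:x(v)\ge1/2\}$ contains an end of every edge of $F$. Every independent set $I\subseteq C$ satisfies $|I|\le2x(I)\le2\lambda$.
\end{proof}

Fix $y$ and $C$ as in Lemma~\ref{lem:LP}. The \emph{conflict graph} $\Gamma$ has vertex set $F$, and two distinct members of $F$ are adjacent in $\Gamma$ if they share an end or are joined by an edge of $G$. The independent sets of $\Gamma$ are exactly the induced matchings of $G$ contained in $F$, so $\alpha(\Gamma)\le s$. For $F'\subseteq F$, define
\[
Q(F')=\sum_{e\in F'}y(e)\,y\bigl(N_\Gamma[e]\cap F'\bigr).
\]
For independent sets $I$ and $J$ of $G$, let $\tau(I,J)$ be the number of pairs $(u,v)\in I\times J$ with $v\in N_G[u]$. A vertex of $I\cap J$ has no neighbor in $I\cup J$, and hence
\begin{equation}\label{eq:tau}
\tau(I,J)=|I\cap J|+|E_G(I\setminus J,\,J\setminus I)|.
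\end{equation}

\begin{lemma}\label{lem:two}
For every $F'\subseteq F$ there is a probability distribution on the independent sets of $G$ such that two independent samples $I$ and $J$ from it satisfy
\[
\Ex|I|=\Ex|J|=2y(F')\qquad\text{and}\qquad Q(F')\le\Ex\,\tau(I,J).
\]
\end{lemma}

\begin{proof}
Let $w(v)=\sum_{e\in F':\,v\in e}y(e)$. Since $y$ is admissible, there is a random independent set $I_0$ with $\Pr(v\in I_0)\ge w(v)$ for all $v$. Obtain $I$ by keeping each $v\in I_0$ with probability $w(v)/\Pr(v\in I_0)$. Then $\Pr(v\in I)=w(v)$ for all $v$, so $\Ex|I|=w(V(G))=2y(F')$. Let $J$ be an independent copy of $I$.

If $f\in N_\Gamma[e]$, then $v\in N_G[u]$ for some end $u$ of $e$ and some end $v$ of $f$. Therefore
\[
Q(F')\le\sum_{u\in V(G)}\ \sum_{v\in N_G[u]}w(u)w(v)
=\sum_{u\in V(G)}\ \sum_{v\in N_G[u]}\Pr(u\in I,\ v\in J)=\Ex\,\tau(I,J).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
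Let $W=y(F)$, so that $\alpha(G[C])\le2W$. We may assume that $W>0$.

(i) For independent sets $I$ and $J$, the graph $G[I\triangle J]$ is bipartite and hence $d$-degenerate. By \eqref{eq:tau},
\[
\tau(I,J)\le|I\cap J|+d\,|I\triangle J|\le d\,(|I|+|J|).
\]
Lemmas~\ref{lem:MS} and~\ref{lem:two} now give $W^2/s\le Q(F)\le4dW$. Thus $W\le4sd$, as required.

(ii) We first bound $Q$ on every subset of $F$.

\medskip\noindent\textbf{Claim 1.} \emph{If $F'\subseteq F$ and $z\ge\max\{b,y(F')\}$, then $Q(F')\le6z^2(b/z)^{1/a}$.}
\smallskip

For independent sets $I$ and $J$, any copy of $K_{a,b}$ between $I\setminus J$ and $J\setminus I$ would be induced in $G$. So \eqref{eq:tau} and Lemma~\ref{lem:KST} give
\[
\tau(I,J)\le b^{1/a}|I||J|^{1-1/a}+a|J|.
\]
Apply this to the random sets of Lemma~\ref{lem:two}. They are sampled independently, and $\Ex(|J|^{1-1/a})\le(\Ex|J|)^{1-1/a}$ by concavity. As $a\le b\le z$, we obtain
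\[
Q(F')\le b^{1/a}(2z)^{2-1/a}+2az\le4z^2(b/z)^{1/a}+2z^2(b/z)\le6z^2(b/z)^{1/a}.
\]
This proves Claim 1.
\medskip

Define $R>0$ by $W=bR^a$. Claim 1 implies that $\Gamma$, weighted by $y$, is sparse and has sparse neighborhoods. We exploit this by the standard device of sampling and then destroying the triangles.

\medskip\noindent\textbf{Claim 2.} \emph{If $R\ge10^{20}$, then $R\log R\le3072\,s/c_0$.}
\smallskip

Claim 1 with $z=W$ gives $\sum_{e\in F}y(e)\,y(N_\Gamma[e])=Q(F)\le6W^2/R$. Hence the set
\[
F_0=\{e\in F: y(N_\Gamma[e])\le12W/R\}
\]
satisfies $y(F_0)\ge W/2$. For $e\in F_0$, apply Claim 1 to $N_\Gamma[e]$ with $z=12W/R=12bR^{a-1}$. Since $(b/z)^{1/a}\le R^{-(a-1)/a}\le R^{-1/2}$, we get
\begin{equation}\label{eq:local}
Q(N_\Gamma[e])\le864\,W^2R^{-5/2}.
\end{equation}

Let $n=\lceil R^{9/8}\rceil\le2R^{9/8}$. Choose $e_1,\dots,e_n\in F_0$ independently, with $\Pr(e_i=e)=y(e)/y(F_0)$. Let $H$ be the graph on $[n]$ in which distinct $i$ and $j$ are adjacent if $e_j\in N_\Gamma[e_i]$. Indices with $e_i=e_j$ are adjacent, so $\alpha(H)\le\alpha(\Gamma)\le s$.

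Conditioning on $e_i$, we see from the definition of $F_0$ that a pair $ij$ is an edge with probability at most $24/R$. In the same way, \eqref{eq:local} shows that a triple $ijk$ is a triangle with probability at most $3456R^{-5/2}$. So the expected number of edges is at most $12n^2/R$, and the expected number of triangles is at most
\[
576\,n^3R^{-5/2}\le2304\,R^{-1/4}n\le n/8.
\]
By Markov's inequality, some outcome has at most $48n^2/R$ edges and at most $n/2$ triangles. Delete one vertex from each triangle. The remaining graph is triangle-free, has at least $n/2$ vertices, and has average degree at most $\Delta=192n/R$. As $\Delta\ge192R^{1/8}$, Lemma~\ref{lem:AKS} yields
\[
s\ge\alpha(H)\ge c_0\,\frac n2\cdot\frac{\log\Delta}{\Delta}=\frac{c_0R\log\Delta}{384}\ge\frac{c_0R\log R}{3072}.
\]
This proves Claim 2.
\medskip

If $R\ge\max\{10^{20},\sqrt{s+1}\}$, then Claim 2 gives $R\le6144\,s/(c_0\log(s+1))$. Moreover, $\max\{10^{20},\sqrt{s+1}\}=O(s/\log(s+1))$ for $s\ge1$. Hence in all cases $R\le c_1s/\log(s+1)$ for an absolute constant $c_1\ge1$. Since $\alpha(G[C])\le2bR^a$, part (ii) follows.
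\end{proof}

It remains to pass from covers to a tree decomposition. This step is due to Niu and Wang \cite[Proposition~3.5]{NW}, who used brambles to obtain the bound $8q+1$. We include a short proof with a slightly larger constant.

\begin{proposition}\label{prop:transfer}
Let $q\ge1$, and let $(T,\varphi)$ be a branch decomposition of $G$. If every cut $(A_e,B_e)$ has a crossing-edge cover $C_e$ with $\alpha(G[C_e])\le q$, then $\ta(G)\le10q$.
\end{proposition}

\begin{proof}
Let $w\colon V(G)\to\mathbb R_{\ge0}$. Give each leaf $\varphi(v)$ the weight $w(v)$, and give all other nodes of $T$ weight $0$. There is a node $z$ such that every component of $T-z$ has at most half of the total weight.

If $z=\varphi(v)$ is a leaf, then $\{v\}$ is a $w$-balanced separator of $G$. Otherwise, the components of $T-z$ divide $V(G)$ into three parts, each of weight at most $w(V(G))/2$. Let $e$ and $f$ be two edges of $T$ incident with $z$. Every edge of $G$ between different parts crosses $(A_e,B_e)$ or $(A_f,B_f)$, so $C_e\cup C_f$ is a $w$-balanced separator. In both cases the separator has independence number at most $2\lfloor q\rfloor$, and Lemma~\ref{lem:sep} applies.
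\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:product}]
Take a branch decomposition with $\simv_G(A_e,B_e)\le s$ for all $e$. Apply Proposition~\ref{prop:cover} to each of its cuts, and then apply Proposition~\ref{prop:transfer}. Part (i) gives $\ta(G)\le80sd$. Since $a\ge2$, part (ii) gives
\[
\ta(G)\le20\,b\left(\frac{c_1s}{\log(s+1)}\right)^a\le b\left(\frac{5c_1s}{\log(s+1)}\right)^a.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:fixed-s}}\label{s4}

In view of Theorem~\ref{thm:product}, we need to bound the degeneracy of induced bipartite subgraphs. Fix integers $s\ge1$ and $t\ge2$, and a real number $\varepsilon\in(0,1)$ to be chosen later. Put
\[
\rho=1-\varepsilon,\qquad m=t+\lceil t^2\varepsilon/\rho\rceil,\qquad h=s(s+1)m,\qquad
D=\max\{2t\rho^{-t}\varepsilon^{2-s},\ t\varepsilon^{1-s}\}.
\]
The first lemma is the K\H{o}v\'ari--S\'os--Tur\'an double count, in a form that remains useful for densities close to one.

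\begin{lemma}\label{lem:dense}
Let $H$ be an induced $K_{t,t}$-free bipartite graph with bipartition $(X,Y)$, and let $Z\subseteq Y$ satisfy $|Z|\ge2t\rho^{-t}$. Then fewer than $m$ vertices $x\in X$ satisfy $|Z\setminus N_H(x)|<\varepsilon|Z|$.
\end{lemma}

\begin{proof}
Suppose that $U$ is a set of $m$ such vertices. The average of $|N_H(z)\cap U|$ over $z\in Z$ exceeds $\rho m$, and $\rho m\ge\rho t+\varepsilon t^2\ge t$. Let $\psi(u)=u(u-1)\cdots(u-t+1)$ for $u\ge t-1$, and $\psi(u)=0$ otherwise. This function is convex and nondecreasing. Any $t$ distinct vertices of $U$ have at most $t-1$ common neighbors, so counting ordered $t$-tuples gives
\[
(t-1)\psi(m)\ge\sum_{z\in Z}\psi\bigl(|N_H(z)\cap U|\bigr)\ge|Z|\,\psi(\rho m).
\]
Since $m-i\ge t^2\varepsilon/\rho$ for $0\le i\le t-1$, we have
\[
\frac{\psi(\rho m)}{\psi(m)}=\rho^t\prod_{i=0}^{t-1}\left(1-\frac{\varepsilon i}{\rho(m-i)}\right)
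\ge\rho^t\left(1-\sum_{i=0}^{t-1}\frac{i}{t^2}\right)\ge\frac{\rho^t}2.
\]
Thus $t-1\ge|Z|\rho^t/2\ge t$, a contradiction.
\end{proof}

Next we look for an induced matching by deleting neighborhoods one at a time. A related procedure is used for independent transversals in \cite[Lemma~4.5]{NW}.

\begin{lemma}\label{lem:degree}
Let $H$ be an induced $K_{t,t}$-free bipartite graph with bipartition $(X,Y)$. If $\im(H)\le s$ and $|X|\ge h$, then some vertex of $X$ has degree less than $D$.
\end{lemma}

\begin{proof}
Suppose that every vertex of $X$ has degree at least $D$. Choose $x_1,\dots,x_{s+1}\in X$ independently and uniformly at random. Fix $i\in[s+1]$, and let $j_1<\dots<j_s$ be the other indices. Define
\[
Z_0=N_H(x_i),\qquad Z_k=Z_{k-1}\setminus N_H(x_{j_k})\quad(k\in[s]).
\]
Say that a step $k<s$ \emph{fails} if $|Z_k|<\varepsilon|Z_{k-1}|$, and that step $s$ \emph{fails} if $Z_s=\varnothing$.

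Condition on values of $x_i,x_{j_1},\dots,x_{j_{k-1}}$ for which no step before $k$ fails. Then $|Z_{k-1}|\ge\varepsilon^{k-1}D$. If $k<s$, this is at least $2t\rho^{-t}$, so by Lemma~\ref{lem:dense} fewer than $m$ choices of $x_{j_k}$ make step $k$ fail. If $k=s$, then $|Z_{s-1}|\ge t$, so fewer than $t\le m$ vertices of $X$ are adjacent to all of $Z_{s-1}$. In both cases, step $k$ is the first to fail with probability less than $m/|X|\le1/(s(s+1))$.

There are $s(s+1)$ pairs $(i,k)$, so in some outcome no step fails for any $i$. In this outcome each $x_i$ has a neighbor $y_i$ that is adjacent to no $x_j$ with $j\ne i$. In particular, the $x_i$ are distinct and the $y_i$ are distinct. The edges $x_iy_i$ form an induced matching of size $s+1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:degenerate}
If $G$ is induced $K_{t,t}$-free and $\simw(G)\le s$, then every induced bipartite subgraph of $G$ is $(D+4h)$-degenerate.
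\end{lemma}

\begin{proof}
Let $H$ be a nonempty induced bipartite subgraph of $G$, with bipartition $(X,Y)$. It suffices to find a vertex of degree at most $D+4h$ in $H$, so we may assume that $|V(H)|>4h$.

Take a branch decomposition of $G$ with $\simv_G(A_e,B_e)\le s$ for all $e$. Among its sides that contain at least $2h$ vertices of $H$, let $A$ be minimal under inclusion. A side with more than one vertex is the union of two smaller sides, so $|A\cap V(H)|<4h$. By symmetry, assume that $|A\cap X|\ge h$.

The graph $H'=G[(A\cap X)\cup(Y\setminus A)]$ is bipartite, and all its edges cross the cut $(A,V(G)\setminus A)$. As $H'$ is an induced subgraph of $G$, we have $\im(H')\le s$. By Lemma~\ref{lem:degree}, some $x\in A\cap X$ has fewer than $D$ neighbors in $Y\setminus A$. It has fewer than $4h$ neighbors in $Y\cap A$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed-s}]
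By Theorem~\ref{thm:product} and Lemma~\ref{lem:degenerate}, every choice of $\varepsilon$ gives
\begin{equation}\label{eq:eps}
\ta(G)\le80s(D+4h).
\end{equation}

First take $\varepsilon=s/(s+t)$, and write $K=\binom{s+t}{s}$. Then $m=(s+1)t$. Since $K\ge st$, we have $h\le4s^3t\le4s^2K$. The Stirling bounds $\sqrt{2\pi k}\,(k/\mathrm e)^k\le k!\le\mathrm e\sqrt k\,(k/\mathrm e)^k$ give
\[
\rho^{-t}\varepsilon^{-s}=\frac{(s+t)^{s+t}}{s^st^t}\le\frac{\mathrm e^2}{\sqrt{2\pi}}\sqrt{\frac{st}{s+t}}\;K\le3\sqrt s\,K.
\]
As $t\varepsilon\le s$, it follows that $D\le2t\varepsilon\cdot\rho^{-t}\varepsilon^{-s}\le6s^{3/2}K$. Hence $D+4h\le22s^2K$, and \eqref{eq:eps} gives the first bound.

For $s=1$, the second bound follows from the first. For fixed $s\ge2$, take $\varepsilon=1-t^{-1/(2t)}$. Then $\rho^{-t}=\sqrt t$ and $\varepsilon=\Theta((\log t)/t)$. Since $\rho^{-t}\varepsilon=O(1)$, we obtain
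\[
D=O(t\varepsilon^{1-s})=O_s\bigl(t^s/(\log t)^{s-1}\bigr)\qquad\text{and}\qquad h=O_s(t\log t).
\]
The second bound now follows from \eqref{eq:eps}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{s5}

We follow the approach of Alon et al.\ \cite[Lemma~5.1]{AMR}, who used a random bipartite graph of density $1/2$ to show that $g(t,t,t)=2^{\Omega(t)}$. Call a bipartite graph $G$ with bipartition $(X,Y)$ an \emph{$(n,s)$-graph} if $|X|=|Y|=n$, $\im(G)\le s$, and there is an edge between any $s+1$ vertices of $X$ and any $s+1$ vertices of $Y$.

\begin{lemma}\label{lem:ns}
Let $2\le a\le b$ and $s\ge1$. If there is an induced $K_{a,b}$-free $(n,s)$-graph, then $g(s,a,b)\ge n/12$.
\end{lemma}

\begin{proof}
We first show that $g(s,a,b)\ge s$. Subdividing each edge of $K_{2s}$ once gives a bipartite graph with no $4$-cycle. Its treewidth is at least $2s-1$, so its tree-independence number is at least $s$. Deleting a vertex lowers the tree-independence number by at most one. Hence some induced subgraph has tree-independence number exactly $s$, and by \eqref{eq:chain} it witnesses $g(s,a,b)\ge s$.

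We may thus assume that $n\ge12s$. Let $G$ be the given graph, and note that $\tm(G)\le\im(G)\le s$. Suppose that $\ta(G)\le n/4$. An optimal tree decomposition has a bag $S$ such that each component of $G-S$ contains at most $n/2$ vertices of $X$. Since $X$ and $Y$ are independent, both $X\setminus S$ and $Y\setminus S$ have at least $3n/4$ vertices.

Let $P$ be a minimal union of components of $G-S$ with $|P\cap X|\ge s+1$, and let $P'$ be the union of the other components. Then $|P\cap X|\le s+n/2$, so $|P'\cap X|\ge n/4-s\ge s+1$. One of $P$ and $P'$ contains at least $3n/8\ge s+1$ vertices of $Y$. These have no neighbors in the other set, contrary to the definition of an $(n,s)$-graph. So $\ta(G)>n/4$.
\end{proof}

Let $G(n,n,p)$ be the random bipartite graph with parts $X$ and $Y$ of size $n$, in which each possible edge is present independently with probability $p$.

\begin{lemma}\label{lem:random}
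Let $2\le a\le b$ and $s\ge1$. If $n^2(1-p)^s\le1$ and the expected number of copies of $K_{a,b}$ in $G(n,n,p)$ is less than $1/2$, then $g(s,a,b)\ge n/12$.
\end{lemma}

\begin{proof}
Call a set of $s+1$ disjoint pairs $(x_i,y_i)\in X\times Y$ \emph{bad} if $x_iy_j$ is a non-edge whenever $i\ne j$. The expected number of bad sets is at most
\[
\frac{n^{2(s+1)}(1-p)^{s(s+1)}}{(s+1)!}\le\frac12.
\]
So some outcome has neither a bad set nor a copy of $K_{a,b}$. An outcome with no bad set is an $(n,s)$-graph, and Lemma~\ref{lem:ns} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Put $p=(2a+2)(\log s)/s$, $\eta=\mathrm e^{-a(a+1)-2}$ and $n=\lfloor\eta bp^{-a}\rfloor$. For large $s$ we have $b\ge a$ and $1/s\le p<1$. Thus $n\le s^{a+1}$, and $n^2(1-p)^s\le s^{2a+2}\mathrm e^{-ps}=1$. The expected number of copies of $K_{a,b}$ is at most
\[
2\binom na\binom nbp^{ab}\le2n^a\left(\frac{\mathrm enp^a}{b}\right)^b\le2s^{a(a+1)}(\mathrm e\eta)^{\log s}=\frac2s<\frac12.
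\]
Lemma~\ref{lem:random} gives $g(s,a,b)\ge n/12=\Omega_a\bigl(b\,(s/\log s)^a\bigr)$.

(ii) Let $k=\lceil s/2\rceil$ and $n=\br(t,k)-1$. Color $K_{n,n}$ with no red $K_{t,t}$ and no blue $K_{k,k}$, and let $G$ be the red graph. An induced matching of size $2k$ in $G$ would give a blue $K_{k,k}$, so $\im(G)\le2k-1\le s$. As $k\le s+1$, the graph $G$ is an $(n,s)$-graph, and Lemma~\ref{lem:ns} applies.

(iii) Choose $p\in(0,1)$ with $p^t=(1-p)^s$, and call this common value $\theta$. Let $n=\lfloor\theta^{-1/2}\rfloor$. Then $n^2(1-p)^s\le1$, and the expected number of copies of $K_{t,t}$ is at most $(n^2\theta)^t/(t!)^2\le1/4$. By Lemma~\ref{lem:random},
\[
g(s,t,t)\ge\theta^{-1/2}/24.
\]
The first bound follows because $\binom{s+t}{s}\theta^2=\binom{s+t}{s}p^t(1-p)^s\le1$.

For the second bound, it suffices to show that $\theta\le(s(\log t)/t)^s$ when $t\ge3$. This is clear if $1-p\le s(\log t)/t$. Otherwise $\theta=p^t\le\mathrm e^{-(1-p)t}\le t^{-s}$, which is smaller still.
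\end{proof}

\section{Concluding remarks}\label{s6}

Theorems~\ref{thm:fixed-s} and~\ref{thm:lower} show that the largest tree-independence number of an induced $K_{t,t}$-free graph of sim-width at most $s$ lies between $\frac1{24}\binom{s+t}{s}^{1/4}$ and $1760s^3\binom{s+t}{s}$. The same is true for induced matching treewidth. For $s=t$ this quantity is $2^{\Theta(t)}$, so the construction of Alon et al.\ \cite{AMR} is optimal up to the constant in the exponent.

Be\v{s}ter \v{S}torgel et al.\ \cite{BCKV} asked whether bounded sim-width implies bounded tree-independence number when an induced star $K_{1,t}$ is excluded. Niu and Wang confirmed this with the bound \eqref{eq:NW}. Theorem~\ref{thm:product} gives the correct order of magnitude in both parameters.

\begin{corollary}\label{cor:star}
Let $s\ge1$ and $t\ge2$ be integers. Every induced $K_{1,t}$-free graph $G$ with $\simw(G)\le s$ satisfies $\ta(G)\le80s(t-1)$. For $s\ge3$ and $t\ge5$, this is tight up to an absolute constant factor.
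\end{corollary}

\begin{proof}
Every induced bipartite subgraph of $G$ has maximum degree at most $t-1$, so the upper bound follows from Theorem~\ref{thm:product}.

For tightness, let $r=s-1$ and $k=\lfloor(t-1)/4\rfloor$, and let $L$ be the $r\times r$ grid. Define $G$ on $V(L)\times[k]$ by joining $(u,i)$ and $(v,j)$ whenever $uv\in E(L)$. Then $G$ is bipartite and has maximum degree at most $4k\le t-1$. The grid has a tree decomposition with bags of size at most $r+1$. Replace each vertex in these bags by all its copies. An induced matching of $G$ uses at most one copy of each vertex of $L$, so $\simw(G)\le\tm(G)\le s$.

Now consider the sets $P\times\{i\}$, where $P$ is the union of a row and a column of $L$ and $i\in[k]$. They are connected, and any two of them intersect or are joined by an edge. By the Helly property for subtrees, every tree decomposition of $G$ has a bag that meets them all. Such a bag has at least $r$ vertices in each set $V(L)\times\{i\}$, since otherwise it misses a row and a column there. As $G$ is bipartite, $\ta(G)\ge rk/2=\Omega(st)$.
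\end{proof}

With $t=d+1$, the same graphs show that Theorem~\ref{thm:product} is tight up to a constant factor for all integers $s\ge3$ and $d\ge4$.

Two gaps remain for balanced bicliques. For fixed $t$, the optimal exponent of $s$ lies in $[(t+1)/2,\,t]$. For fixed $s\ge2$, the optimal exponent of $t$ lies in $[s/2,\,s]$. We leave their exact values open.

\end{document}
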